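\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{A Short Analysis of Dynamic Weighted Matching\\ with Heterogeneous Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit weighted non-bipartite matching in a market where agents arrive and leave, without warning, at type-dependent Poisson rates. The main theorem of Collina, Immorlica, Leyton-Brown, Lucier and Newman states that their algorithm \textsc{OnlineMatch} earns $1/8$ of a linear programming bound on the optimum in hindsight. We give a short proof for the same algorithm, benchmark and constant. It follows a single counter using a potential with three values, and it computes no stationary distribution. It also gives a guarantee for every pair of types over every finite horizon.
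\end{abstract}

\section{Introduction}

A platform that pairs riders with drivers, or players with opponents, must decide how long to keep its users waiting. A user who is held back may meet a better partner later, but may also leave first. Collina et al.~\cite{Collina} model this tradeoff with Poisson arrivals and departures whose rates depend on an agent's type. Their policy, \textsc{OnlineMatch}, solves a linear program for target match rates and then attempts matches at random, in proportion to those targets. Their main theorem is that the policy obtains $1/8$ of the value of the program.

The policy is easier to state than to analyze. For a new agent to be matched to type $x$, an agent of that type must be waiting, and the new agent must not take another partner first. These two events are correlated. Even the first is hard to estimate alone, because the rate at which type $x$ joins the waiting pool fluctuates with the rest of the market.

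Our proof treats both issues by counting the agents of type $x$ that the policy has had no opportunity to match. We call them \emph{safe}. Deleting agents of other types can only increase the count, and this settles the correlation in a few lines. To see that the count is often positive, we give it potential $0$, $3$ or $4$ according to whether it is zero, one or larger. We bound the drift of this potential by an expression that is affine in the indicators of which types are present. The fluctuations of the market are then handled by linearity of expectation.

\subsection{Related Literature}

The closest work is the original analysis of Collina et al.~\cite{Collina}.\footnote{Statement numbers refer to the arXiv version of December 2020.} From it we keep the distinction between present and available agents, the device of flipping the algorithm's coins in advance, the union bound over the random order, and the aim of showing that a type is available with probability at least a third of the natural upper bound. That analysis goes on to construct four families of point processes, prove a correlation inequality by induction, and minimize a nonlinear sum over the stationary law of the set of present types. Lemmas~\ref{lem:delete} and~\ref{lem:safe} below replace these steps.

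Arnosti and Simon~\cite{AS} remark that the original proof contains a mistake, while expecting the result to be true. One difficulty is in Lemma~4.3 of~\cite{Collina}, which infers that a type stays available from the fact that it stays present. The unmatched agent may depart while a previously matched agent of its type still counts as present. Our proof relies on none of the lemmas of~\cite{Collina}, and confirms the theorem as stated.

Several papers study the bipartite case in which one side never waits. Kessel et al.~\cite{Kessel} analyze a version of \textsc{OnlineMatch} there by birth--death formulas and stochastic dominance. They show that an inventory of two items suffices for the optimal single-good ratio, and our potential likewise ignores all agents beyond the second. Patel and Wajc~\cite{PW} avoid correlations by tracking a subset of the available items, which they call saved. Safe agents are a variation on that idea. In these markets the waiting side joins the pool at a constant rate, so the fluctuations described above do not arise.

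Other policies have better guarantees in the general model. Aouad and Sarita\c{c}~\cite{Aouad} obtain $\frac14(1-1/e)$ of the optimal online policy, and Li et al.~\cite{Li} improve on $1/8$ against the optimum in hindsight. Arnosti and Simon~\cite{AS} reach the optimal competitive ratio of $1/2$ for homogeneous departure rates, and Arnosti et al.~\cite{ANNS} reach it for all rates. The latter proof develops a lower bound on the availability of arbitrary sets of types, and derives priority lists from a new linear program or a dual fixed-point equation. These results do not bound the value of \textsc{OnlineMatch}. Our purpose is an elementary proof of that bound, and we do not improve the best known ratio.

\section{Preliminaries}

Let $X$ be a finite set of types. The market is empty at time $0$. Agents of each type $x$ arrive in an independent Poisson process of rate $\lambda_x>0$. Agent $i$ arrives at time $a_i$ and has departure time $d_i$, where $d_i-a_i$ is an independent exponential variable whose rate $\mu_x\in(0,\infty]$ depends on its type. When $\mu_x=\infty$ we have $d_i=a_i$.

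Two agents can be matched while both are in the market, and each agent is matched at most once. A match between types $x$ and $y$ is worth $v_{xy}$. The \emph{value} of a policy is the limit inferior, as $T\to\infty$, of $1/T$ times the expected worth of its matches in $[0,T]$. An online policy sees only the past and cannot undo a match, whereas a policy with hindsight may choose its matching after seeing all of $[0,T]$.

Agent $i$ is \emph{present} at time $t$ if $a_i<t\le d_i$, whether or not it has been matched. In particular, an arriving agent does not count itself as present. An agent is \emph{available} at $t$ if it is present and was not matched before $t$. A type is present, or available, if one of its agents is.

\subsection{Poisson Processes}

We allow each agent to carry an independent random mark whose law depends on its type. The \emph{history} at time $t$ consists of the earlier arrivals, their marks, and the earlier departures. Given the history, type $x$ arrives at rate $\lambda_x$ with a fresh mark, and each present agent of type $x$ departs at rate $\mu_x$. We need two textbook facts; see~\cite{LP} and~\cite{Bremaud}, respectively.

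\begin{fact}\label{fact:split}
Fix a measurable condition on an agent's own type, arrival time, departure time and mark. The collection of agents that satisfy it is independent of the collection of agents that do not.
\end{fact}

\begin{fact}\label{fact:rate}
If events of some kind occur at rate $r(t)$ given the history at time $t$, then their expected number in $[0,T]$ is $\int_0^T E[r(t)]\,dt$.
\end{fact}

Write $m_x=\min\{1,\lambda_x/\mu_x\}$. The expected number of agents of type $x$ present at time $t$ is $\int_0^t\lambda_xe^{-\mu_x s}\,ds\le\lambda_x/\mu_x$, so
\begin{equation}\label{eq:present}
\Pr[\text{type $x$ is present at time $t$}]\le m_x .
\end{equation}

\section{An Upper Bound}

The benchmark of~\cite{Collina} is the following program. The variable $\alpha_{xy}$ stands for the fraction of type-$y$ agents that are matched to an earlier agent of type $x$.
\begin{alignat}{3}
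\textbf{LP-UB:}\quad &\text{maximize}\quad && \sum_{x,y\in X}v_{xy}\alpha_{xy}\lambda_y \nonumber\\
&\text{subject to}\quad && 0\le\alpha_{xy}\le m_x &\quad&\forall x,y\in X, \label{eq:cap}\\
& && \sum_{y\in X}\alpha_{xy}\lambda_y+\lambda_x\sum_{z\in X}\alpha_{zx}\le\lambda_x &&\forall x\in X. \label{eq:flow}
\end{alignat}
The next lemma, also from~\cite{Collina}, is needed only to read the main theorem as a competitive ratio.

\begin{lemma}\label{lem:ub}
No policy, even with hindsight, has value greater than the optimum $v^*$ of LP-UB.
\end{lemma}

\begin{proof}
Fix $T>0$. Define $\alpha_{xy}$ so that $\alpha_{xy}\lambda_yT$ is the expected number of matches in $[0,T]$ between a type-$y$ agent and an earlier type-$x$ agent. In each such match the later agent found $x$ present on arrival, so \eqref{eq:present} and Fact~\ref{fact:rate} give \eqref{eq:cap}. No agent is matched twice, which gives \eqref{eq:flow}. The expected worth of the matches is therefore at most $v^*T$.
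\end{proof}

\section{Online Matching Policy}

Given a solution $\alpha$ of LP-UB, set
\[
p_{xy}=\frac{\alpha_{xy}}{2m_x},
\]
with $p_{xy}=0$ if $m_x=0$. By \eqref{eq:cap}, we always have $p_{xy}\le 1/2$ and $p_{xy}m_x=\alpha_{xy}/2$.

\textsc{OnlineMatch} lets an arriving agent of type $y$ scan the types in uniformly random order. At each available type $x$, the agent matches with probability $p_{xy}$, and the scan stops once it is matched. This is Algorithm~1 of~\cite{Collina}, with the scaling parameter $\gamma=1/2$ chosen there. Algorithm~\ref{alg:match} states the same policy with all of an agent's coins flipped before the scan. We regard the resulting list as the agent's mark.

\begin{algorithm}[ht]
\caption{\textsc{OnlineMatch}, with coins flipped in advance}\label{alg:match}
let $\alpha$ be an optimal solution of LP-UB\;
\For{each arriving agent $i$, of type $y$}{
  put each type $x$ on the \emph{list} of $i$ independently with probability $p_{xy}$\;
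  order the list uniformly at random\;
  match $i$ to an available agent of the first available type on the list, if there is one\;
}
\end{algorithm}

\subsection{Analysis}

Let $M_{xy}(T)$ be the number of type-$y$ agents that arrive in $[0,T]$ and are matched on arrival to an agent of type $x$.

\begin{theorem}\label{thm:main}
For all $x,y\in X$, possibly equal, and all $T>0$,
\[
E[M_{xy}(T)]\ \ge\ \frac{\alpha_{xy}\lambda_yT}{8}-\frac13 .
\]
Consequently \textsc{OnlineMatch} has value at least $v^*/8$.
\end{theorem}

\paragraph{Proof Strategy.}
A new agent of type $y$ is matched to type $x$ whenever it lists $x$, no type earlier on its list is present, and there is a safe agent of type $x$. The first condition has probability $\alpha_{xy}/(2m_x)$. The second will cost a factor of $3/4$, and the third a factor of $m_x/3$ on average over time (Lemma~\ref{lem:safe}). Lemma~\ref{lem:delete} lets us multiply these factors, and their product is $\alpha_{xy}/8$.

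\paragraph{Defining the Safe Agents.}
Fix a type $x$. We may assume $m_x>0$, since otherwise $\alpha_{xy}=0$ for all $y$. An agent $i$ of type $x$ is \emph{safe} at time $t$ if
\begin{enumerate}
\item $i$ is present at time $t$,
\item no type on the list of $i$ was present at time $a_i$, and
\item no agent arriving in $(a_i,t)$ has $x$ on its list.
\end{enumerate}
A safe agent is available: the second condition rules out a match on arrival, and the third rules out a later one. Let $N(t)$ be the number of safe agents at time $t$. It is determined by the agents' types, times and lists, without reference to the matches made.

Our first lemma is a special case of Harris's correlation inequality for Poisson processes (see~\cite{LP}). This case has a direct proof.

\begin{lemma}\label{lem:delete}
Fix a time $t$ and a set $B\subseteq X\setminus\{x\}$, and let $A_B$ be the event that no type in $B$ is present at $t$. Then
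\[
\Pr[A_B\text{ and }N(t)>0]\ \ge\ \Pr[A_B]\cdot\Pr[N(t)>0].
\]
\end{lemma}

\begin{proof}
Erase all agents that have a type in $B$ and are present at $t$, as if they had never arrived. Let $N'$ be the resulting number of safe agents at $t$. Every safe agent remains safe, so $N'\ge N(t)$. On $A_B$ nothing is erased, so $N'=N(t)$. Finally, $N'$ is independent of $A_B$ by Fact~\ref{fact:split}. The left side therefore equals $\Pr[A_B]\cdot\Pr[N'>0]$, which is at least the right side.
\end{proof}

To bound the rate at which safe agents arrive, we use the inequality
\begin{equation}\label{eq:product}
\prod_k(1-p_k)\ \ge\ \frac34-\frac12\sum_k p_k
\qquad\text{for } p_1,\dots,p_n\in[0,\tfrac12].
\end{equation}
Both sides are affine in each $p_k$, so it suffices to check this when every $p_k$ is $0$ or $1/2$. If $j$ of them equal $1/2$, it reads $2^{-j}\ge(3-j)/4$, which holds for every integer $j\ge0$.

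\begin{lemma}\label{lem:safe}
For every $T>0$,
\[
\int_0^T\Pr[N(t)>0]\,dt\ \ge\ \frac{m_x}{3}\left(T-\frac{8}{3\lambda_x}\right).
\]
\end{lemma}

\begin{proof}
The statement does not depend on the unit of time, so choose the unit to make $\max\{\lambda_x,\mu_x\}=1$. Then $\lambda_x=m_x\le1$ and $\mu_x\le1$. Put
\[
\kappa=\sum_y\lambda_yp_{xy},
\qquad
w=w(t)=\frac34-\frac12\sum_{z\text{ present at }t}p_{zx}.
\]
Dividing \eqref{eq:flow} by $\lambda_x$ gives $\sum_z\alpha_{zx}\le1-2\kappa$. Hence, by \eqref{eq:present},
\begin{equation}\label{eq:mean}
E[w]\ \ge\ \frac34-\frac14\sum_z\alpha_{zx}\ \ge\ \frac{1+\kappa}{2}.
\end{equation}

Given the history, the counter $N=N(t)$ moves in three ways.
\begin{itemize}
\item It rises by one when an agent of type $x$ arrives and lists no present type. (If $N>0$ then $x$ is present, so this agent does not list $x$, and the others stay safe.) The rate is $\lambda_x\prod_{z\text{ present}}(1-p_{zx})$, which is at least $m_xw$ by \eqref{eq:product}.
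\item It falls by one when a safe agent departs. The rate is $\mu_xN\le N$.
\item If positive, it resets to zero when an arriving agent lists $x$. The rate is $\kappa$.
\end{itemize}
Define a potential by $f(0)=0$, $f(1)=3$, and $f(n)=4$ for $n\ge2$. Its drift $\Delta(t)$ is the sum, over the three moves, of the rate times the change in $f(N)$. The table gives a lower bound on each term.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & rise & departure & reset\\
\midrule
$N=0$ & $3m_xw$ & $0$ & $0$\\
$N=1$ & $m_xw$ & $-3$ & $-3\kappa$\\
$N\ge2$ & $0$ & $-2$ & $-4\kappa$\\
\bottomrule
\end{tabular}
\end{center}
For the last row, note that a departure changes $f$ only if $N=2$. Since $m_xw\le3/4$, each row gives
\[
\Delta(t)\ \ge\ 3m_xw-\tfrac92(1+\kappa)\,\mathbf 1[N(t)>0].
\]
By Fact~\ref{fact:rate}, applied to each kind of jump of $f(N)$, and then by \eqref{eq:mean},
\[
4\ \ge\ E[f(N(T))]\ =\ \int_0^TE[\Delta(t)]\,dt\ \ge\ \tfrac32(1+\kappa)\left(m_xT-3\int_0^T\Pr[N(t)>0]\,dt\right).
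\]
The last factor is therefore at most $8/3$. As $\lambda_x=m_x$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an agent of type $y$ arriving at time $t$. Its list is independent of the history and contains $x$ with probability $p_{xy}$. Condition on this, and let $B$ be the set of types listed before $x$. Each $z\ne x$ lies in $B$ with probability $p_{zy}/2$. By \eqref{eq:present} and \eqref{eq:flow}, the probability that some type in $B$ is present is at most
\[
\sum_{z\ne x}\frac{p_{zy}}{2}\,m_z\ =\ \frac14\sum_{z\ne x}\alpha_{zy}\ \le\ \frac14 .
\]
If no type in $B$ is present and $N(t)>0$, the agent is matched to type $x$. Applying Lemma~\ref{lem:delete} to each value of $B$ and averaging, we see that this has probability at least $\frac34\Pr[N(t)>0]$. Fact~\ref{fact:rate} and Lemma~\ref{lem:safe} now give
\[
E[M_{xy}(T)]\ \ge\ \lambda_y\cdot\frac{\alpha_{xy}}{2m_x}\cdot\frac34\cdot\frac{m_x}{3}\left(T-\frac{8}{3\lambda_x}\right)
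\ \ge\ \frac{\alpha_{xy}\lambda_yT}{8}-\frac13,
\]
where the last step uses $\alpha_{xy}\lambda_y\le\lambda_x$ from \eqref{eq:flow}.

If $v_{xy}<0$, then optimality forces $\alpha_{xy}=0$, and so $M_{xy}(T)=0$. For all other pairs, multiply the bound by $v_{xy}/T$. Summing and letting $T\to\infty$ shows that \textsc{OnlineMatch} has value at least $v^*/8$.
\end{proof}

\end{document}
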